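\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\GK}{{\rm GKdim}}
\newcommand{\Ld}{{\rm Ld}}

\begin{document}
\begin{center}
{\bf \large Division algebras of lower transcendence degree less than $2$}\\
\vspace{7mm}
AMS Subject Classification: 16P90, 16K40\\
Keywords: division algebras, lower transcendence degree, gap theorem, isoperimetry
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $A$ be a domain over a field $K$, and let $V$ be a finite dimensional subspace that contains $1$ and generates a subalgebra of GK dimension greater than $1$. We show that $\dim(VW)>\dim(W)+\sqrt{\dim(W)}$ for every nonzero finite dimensional subspace $W$ of $A$. This gives the analogue of Bergman's gap theorem for Zhang's lower transcendence degree. It also classifies the division algebras of lower transcendence degree less than $2$: they are those of GK dimension at most $1$, and they are commutative when $K$ is algebraically closed. By iterating the estimate, we show that a division algebra containing $n$ commuting non-PI affine subalgebras has lower transcendence degree at least $2n$.
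\end{abstract}

\section{Introduction}
Let $K$ be a field. A \emph{subframe} of a $K$-algebra $A$ is a finite dimensional subspace containing $1$, and the \emph{Gelfand-Kirillov dimension} (GK dimension) of $A$ is
\[ \GK(A)\ =\ \sup_V\ \limsup_{n\to\infty}\frac{\log\dim(V^n)}{\log n}, \]
where $V$ runs over the subframes. Small values of this invariant are well understood. It takes no value strictly between $0$ and $1$, and by Bergman's gap theorem none strictly between $1$ and $2$ \cite[Theorem 2.5]{KL}. Small and Warfield \cite{SW} proved that a finitely generated prime algebra of GK dimension $1$ is a finite module over its centre.

For division algebras, GK dimension is not a usable transcendence degree: in characteristic $0$, the quotient division algebra of the first Weyl algebra already contains a free algebra \cite{ML}. Zhang \cite{Z} introduced a substitute. The \emph{lower transcendence degree} $\Ld(A)$ of a domain $A$ is the supremum of the real numbers $d\ge 1$ for which there are a subframe $V$ and a constant $c>0$ such that
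\begin{equation}\label{eq: vdi}
\dim(VW/W)\ \ge\ c\,\dim(W)^{1-1/d}\qquad\mbox{for every subframe $W$ of $A$.}
\end{equation}
If there is no such $d$, then $\Ld(A)=0$. Thus $\Ld$ records the exponent in the isoperimetric profile studied by Gromov \cite{Gr} and D'Adderio \cite{DA}. Zhang showed that $\Ld$ is the usual transcendence degree for fields and that it does not increase on passing to a division subalgebra. He also showed that $\Ld(A)\le\GK(A)$, and that
\begin{equation}\label{eq: upper}
\Ld(Q(A))\ \le\ \GK(A)
\end{equation}
when $A$ is a domain of finite GK dimension with quotient division algebra $Q(A)$.

Artin \cite{Ar} has proposed a birational classification of noncommutative surfaces. The case of curves ought to come first, but for Zhang's invariant it has, to our knowledge, remained open.

\begin{prob}\label{prob}
Can a domain have lower transcendence degree strictly between $1$ and $2$? Is every finitely generated division algebra of lower transcendence degree $1$ finite dimensional over its centre?
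\end{prob}

Bergman's theorem does not apply directly. An upper bound on $\Ld$ only provides some almost invariant subspaces $W$, and the Weyl algebra shows that such subspaces can coexist with exponential growth.

Three earlier results bear on the problem. Zhang \cite{Z} showed that $\Ld(A)<1$ only when $A$ is locally finite dimensional. The work of Artin and Stafford \cite{AS} and Smoktunowicz \cite{Sm1,Sm2} treats the division algebras that arise as function fields of graded domains of GK dimension less than $3$. Finally, Bell \cite{B2} defined a two-sided invariant $\Ld^*\ge\Ld$ by using the larger of $\dim(VW/W)$ and $\dim(WV/W)$ in (\ref{eq: vdi}). He proved that
\begin{equation}\label{eq: bell}
\Ld^*(D)\ \ge\ \Ld(E)+1
\end{equation}
whenever a finitely generated division algebra $D$ has infinite left dimension over a division subalgebra $E$. Taking $E=K(x)$ solves the analogue of Problem \ref{prob} for $\Ld^*$, provided that $D$ has a transcendental element $x$. That proviso is a real restriction, in view of the recently announced counterexample to Kurosh's problem \cite{OAI}. Moreover, the argument needs subspaces that are almost invariant on both sides, and a bound on $\Ld$ does not supply them.

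Our main result solves Problem \ref{prob} over every field.

\begin{thm}\label{thm: gap}
Let $A$ be a $K$-algebra that is a domain with $\Ld(A)<2$. Then
$$\Ld(A)\ =\ \GK(A)\ \in\ \{0,1\}.$$
If $A$ is a division algebra, then each finitely generated division subalgebra is finite dimensional over its centre, which is a finitely generated extension of $K$ of transcendence degree at most $1$. If, in addition, $K$ is algebraically closed, then $A$ is commutative.
\end{thm}

This follows from an inequality whose constants do not depend on the algebra.

\begin{thm}\label{thm: iso}
Let $A$ be a $K$-algebra that is a domain and let $V$ be a subframe with $\GK(K[V])>1$. If $W$ is a nonzero finite dimensional subspace of $A$ and $\beta=\dim(VW/W)$, then
$$\dim(W)\ \le\ \beta(\beta-1).$$
\end{thm}

So a single subspace with small enough boundary forces $K[V]$ to have GK dimension at most $1$. The bound is optimal up to a factor of $2$. Indeed, if $V=K+Kx+Ky\subseteq K[x,y]$ and $W=V^n$, then $\dim(W)=\beta(\beta-1)/2$.

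Because the estimate is one-sided, it can be iterated.

\begin{thm}\label{thm: comm}
Let $D$ be a division algebra over $K$. Let $R_1,\ldots,R_n$ be finitely generated subalgebras that commute with one another, none of which satisfies a polynomial identity. Let $z_1,\ldots,z_e\in D$ be commuting, algebraically independent elements that centralize every $R_i$. Then
$$\Ld(D)\ \ge\ 2n+e.$$
In particular, if $D$ is not locally PI and has centre $Z$, then $\Ld(D)\ge {\rm trdeg}_K(Z)+2$.
\end{thm}

Equality holds for the quotient division algebra of a polynomial ring in $e$ variables over the $n$th Weyl algebra in characteristic $0$. By (\ref{eq: upper}), the last assertion strengthens the theorem of Smith and Zhang \cite{SZ}, which gives the same lower bound for $\GK(A)$ when $D=Q(A)$.

For the division algebras in Artin's programme we obtain the following. The \emph{function division algebra} of a graded Ore domain is the degree zero part of its graded quotient ring.

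\begin{thm}\label{thm: surf}
\begin{enumerate}
\item If $A$ is a finitely generated domain of GK dimension $2$, then $\Ld(Q(A))=2$.
\item Let $B$ be a finitely generated connected graded domain of finite GK dimension $d$, and suppose that its function division algebra $D$ is not locally PI. Then the centre of $D$ has transcendence degree at most $d-3$. If $d=3$, then $\Ld(D)=2$.
\end{enumerate}
\end{thm}

The method comes from Bell's study \cite{B1} of division subalgebras of $Q(A)$, which builds on ideas of Smoktunowicz \cite{Sm1,Sm2}. There one takes linearly independent products $a_1\cdots a_ib_j\cdots b_1$ and finds, by counting dimensions, a left multiplier for the $a$'s and a right multiplier for the $b$'s that carry all the products into a power of $V$. As noted in \cite[Section 3]{B1}, the reliance on both sides limits the method. We keep the right multiplier and do without the left one. We let $W$ grow under the $a$'s instead, and observe that each new factor adds at most $\dim(VW/W)$ to the dimension.

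The four theorems are proved in Section 2. Section 3 contains some remarks and a conjecture.

\section{Almost invariant subspaces of domains}
We need three lemmas. Given elements $a_1,a_2,\ldots$ and $b_1,b_2,\ldots$ of an algebra, we always write
$$p_i=a_1a_2\cdots a_i,\qquad q_j=b_j\cdots b_2b_1,\qquad p_0=q_0=1.$$
Vector spaces over a division subalgebra $E$ are left vector spaces. Left multiplication by an element that centralizes $E$ is $E$-linear.

Part (1) of the first lemma is a version of \cite[Lemma 2.1]{B1}. Part (2) replaces the second multiplier.

\begin{lem}\label{lem: 1}
Let $A$ be a domain, let $E$ be a division subalgebra, and let $V$ be a subframe that centralizes $E$. Let $W$ be a finite dimensional $E$-subspace of $A$, and put $N=\dim_E(W)$ and $\beta=\dim_E(VW/W)$.
\begin{enumerate}
\item If $b_1,\ldots,b_r\in V$, then $\{w\in W~|~q_jw\in W \mbox{ for } 0\le j\le r\}$ has $E$-dimension at least $N-r\beta$.
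\item If $a_1,\ldots,a_N\in V$ and $x_1,\ldots,x_h\in VW$, and the elements $p_ix_l$ with $0\le i\le N$ and $1\le l\le h$ are linearly independent over $E$, then $h\le\beta$.
\end{enumerate}
\end{lem}
\noindent {\bf Proof.} (1) Let $Y_j$ be the set of $w\in W$ such that $q_0w,\ldots,q_jw\in W$. For $j\ge1$ we have $q_jY_{j-1}\subseteq b_jW\subseteq VW$, and $Y_j$ is the kernel of the map $Y_{j-1}\to VW/W$ induced by $q_j$. Hence $\dim_E(Y_j)\ge\dim_E(Y_{j-1})-\beta$, and $Y_0=W$.

(2) We may assume that $h\ge1$, so that the $a_i$ are nonzero. Put $X_N=VW$, and put
$$X_{i-1}\ =\ VW+a_iX_i\qquad\mbox{for } i=N,\ldots,1.$$
Each $X_i$ contains $W$. Therefore $VW\cap a_iX_i$ contains $a_iW$, which has dimension $N$. This gives
$$\dim_E(X_{i-1})\ \le\ (N+\beta)+\dim_E(X_i)-N\ =\ \dim_E(X_i)+\beta.$$
The space $X_0=\sum_{i=0}^N p_iVW$ contains every $p_ix_l$, so
$$(N+1)h\ \le\ \dim_E(X_0)\ \le\ N+(N+1)\beta.$$
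Thus $h<\beta+1$. \qed
\vskip 2mm

The next lemma is a form of a lemma of Smoktunowicz; see \cite[Lemma 2.2]{B1}. We need it under different hypotheses, so we give a full proof.

\begin{lem}\label{lem: 2}
Let $K$ be infinite and let $L$ be an extension field of $K$. Let $R$ be an $L$-algebra generated by a finite dimensional $K$-subspace $V$ that contains $1$, and suppose that $R$ has GK dimension greater than $1$ over $L$. Then for every $m$ there exist $a_1,\ldots,a_m,b_1,\ldots,b_m\in V$ such that the elements $p_iq_j$ with $0\le i,j\le m$ are linearly independent over $L$.
\end{lem}
\noindent {\bf Proof.} Let $v_1,\ldots,v_g$ span $V$. Let $F$ be the field obtained from $L$ by adjoining indeterminates $s_{i,l}$ and $t_{j,l}$, for $i,j\ge1$ and $1\le l\le g$. In $R\otimes_LF$ put
$$a_i=\sum_l s_{i,l}v_l,\qquad b_j=\sum_l t_{j,l}v_l.$$
It is enough to show that the resulting elements $p_iq_j$ are linearly independent over $F$. For then the independence of those with $i,j\le m$ is witnessed by a minor that is a nonzero polynomial over $L$. Since $K$ is infinite, this polynomial is nonzero at some point with coordinates in $K$.

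Let $G=\bigoplus G_n$ be the associated graded algebra of $R\otimes_L F$ for the filtration by the spaces $FV^n$. It is generated in degree $1$. Since $R$ has GK dimension greater than $1$, the numbers $\dim_F(G_n)$ are unbounded. In particular, no $G_n$ is zero. From now on $v_l$, $a_i$ and $b_j$ denote images in $G_1$, and a \emph{monomial} is a product of the $v_l$.

Suppose that the $p_iq_j$ are dependent. Taking the terms of a relation for which $i+j$ is largest, we find $u,r\ge0$ such that
$$p_uq_r\ \in\ \sum_{i<u}Fp_iq_{u+r-i}\qquad\mbox{in } G_{u+r}.$$
Regarded as a polynomial in the $t_{j,l}$, the element $q_r$ has the monomials of degree $r$ as its coefficients. So $q_r\ne0$, and hence $u\ge1$. Every term on the right ends in $q_{r+1}$, and therefore $p_uq_r\in G_{u-1}q_{r+1}$.

The space $G_{u-1}q_{r+1}$ is spanned by elements that do not involve the $s_{i,l}$. It therefore contains each coefficient of $p_uq_r$, regarded as a polynomial in the $s_{i,l}$. These coefficients are the elements $\mu q_r$, where $\mu$ is a monomial of degree $u$. Multiplying on the left by $G_{n-u}$, we get
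\begin{equation}\label{eq: step}
G_nq_r\ \subseteq\ G_{n-1}q_{r+1}\qquad\mbox{for } n\ge u.
\end{equation}
Let $h\ge0$. Apply to (\ref{eq: step}) the $L$-endomorphism of $F$ that fixes each $s_{i,l}$ and sends $t_{j,l}$ to $t_{j+h,l}$, and then multiply on the right by $q_h$. The result is
$$G_nq_{r+h}\ \subseteq\ G_{n-1}q_{r+h+1}\qquad\mbox{for } n\ge u,\ h\ge0.$$
It follows that
$$G_nq_r\ \subseteq\ G_{n-1}q_{r+1}\ \subseteq\ \cdots\ \subseteq\ G_{u-1}q_{r+n-u+1}.$$
So for $n\ge u$, right multiplication by $q_r$ has rank at most $\dim(G_{u-1})$ on $G_n$. Specializing the $t_{j,l}$ cannot raise this rank, and every monomial $\mu$ of degree $r$ is a specialization of $q_r$. Since $G_{n+r}=\sum_\mu G_n\mu$, we obtain
$$\dim(G_{n+r})\ \le\ g^r\dim(G_{u-1})\qquad\mbox{for all } n\ge u.$$
This contradicts the unboundedness of $\dim(G_n)$. \qed
\vskip 2mm

The third lemma is used only to iterate the estimate. It transfers an almost invariant subspace to a larger division ring of scalars. The filtration in its proof is the standard one of Harder--Narasimhan type \cite{HN}.

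\begin{lem}\label{lem: 3}
Let $E\subseteq E'$ be division subalgebras of a division algebra $D$, and let $V$ be a subframe that centralizes $E'$. Let $W$ be an $E$-subspace of $D$ of finite dimension $N\ge1$ with $\dim_E(VW/W)\le\eta N$. Suppose that an $E'$-subspace $H^0$ of finite dimension $h$ satisfies $\dim_E(W\cap H^0)\ge N/2$. Then there is a nonzero $E'$-subspace $H$ of $D$ such that
$$\dim_{E'}(H)\le4h\qquad\mbox{and}\qquad\dim_{E'}(VH/H)\le4\eta\dim_{E'}(H).$$
\end{lem}
\noindent {\bf Proof.} Fix a real number $t>0$. For a finite dimensional $E$-subspace $Y$ of $D$ and a finite dimensional $E'$-subspace $H$, put
$$f_Y(H)\ =\ \dim_E(Y\cap H)-t\dim_{E'}(H).$$
We have $f_Y(0)=0$, and $f_Y(H)\ge0$ implies that $\dim_{E'}(H)\le\dim_E(Y)/t$. So $f_Y$ attains a maximum, which we call $\varphi_Y(t)$.

If $Y\subseteq X$, then $(Y\cap H)/(Y\cap H\cap H')$ embeds in $(X\cap(H+H'))/(X\cap H')$. Hence
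$$f_X(H+H')-f_X(H')\ \ge\ f_Y(H)-f_Y(H\cap H').$$
Consequently, if $H$ maximizes $f_Y$ and $H'$ maximizes $f_X$, then $H+H'$ maximizes $f_X$. The case $X=Y$ shows that $f_Y$ has a largest maximizer $H_t(Y)$. The general case then shows that $H_t(Y)\subseteq H_t(X)$.

Left multiplication by a nonzero $v\in V$ is an $E'$-linear bijection of $D$. So $vH_t(W)=H_t(vW)\subseteq H_t(VW)$, and we have
\begin{equation}\label{eq: funct}
H_t(W)\ \subseteq\ VH_t(W)\ \subseteq\ H_t(VW).
\end{equation}

Now let $t$ vary. Every maximizer of $f_Y$ lies in $E'Y$, so $\varphi_Y$ is the maximum of finitely many affine functions of $t$. It tends to $\dim_E(Y)$ as $t\to0$ and vanishes for large $t$. Wherever it is differentiable, its derivative is $-\dim_{E'}H_t(Y)$. Thus
$$\varphi_Y(\tau)=\int_\tau^\infty\dim_{E'}H_t(Y)\,dt\qquad\mbox{and}\qquad\dim_E(Y)=\int_0^\infty\dim_{E'}H_t(Y)\,dt.$$
Take $\tau=N/(4h)$. Evaluating $f_W$ at $H^0$ shows that $\varphi_W(\tau)\ge N/4$. By (\ref{eq: funct}),
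$$\int_\tau^\infty\dim_{E'}\big(VH_t(W)/H_t(W)\big)\,dt\ \le\ \dim_E(VW)-\dim_E(W)\ \le\ 4\eta\int_\tau^\infty\dim_{E'}H_t(W)\,dt.$$
The last integral is positive. So there is some $t\ge\tau$ for which $H=H_t(W)$ is nonzero and satisfies $\dim_{E'}(VH/H)\le4\eta\dim_{E'}(H)$. Finally, $\dim_{E'}(H)\le N/t\le4h$. \qed
\vskip 2mm

We can now prove the theorems.
\vskip 2mm

\noindent {\bf Proof of Theorem \ref{thm: iso}.} For an indeterminate $y$, the ring $A\otimes_KK(y)$ is a localization of $A[y]$, and hence a domain. Passing to it changes none of the dimensions involved, so we may assume that $K$ is infinite.

Put $N=\dim(W)$. If $\beta=0$, then $K[V]w\subseteq W$ for any nonzero $w\in W$, and $K[V]$ is finite dimensional. Thus $\beta\ge1$. Choose $a_i,b_j\in V$ by Lemma \ref{lem: 2}, with $L=K$ and $m=\max(N,\beta)$.

Suppose that $N>\beta(\beta-1)$. By Lemma \ref{lem: 1}(1) with $E=K$, there is a nonzero $w$ such that $q_jw\in W$ for $0\le j\le\beta-1$. Then the $\beta+1$ elements $q_0w,\ldots,q_\beta w$ lie in $VW$. Since $A$ is a domain, the elements
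$$p_iq_jw,\qquad 0\le i\le N,\quad 0\le j\le\beta,$$
are linearly independent. Lemma \ref{lem: 1}(2) now gives $\beta+1\le\beta$, a contradiction. \qed
\vskip 2mm

\noindent {\bf Proof of Theorem \ref{thm: gap}.} If $\GK(A)>1$, then some subframe $V$ has $\GK(K[V])>1$. By Theorem \ref{thm: iso}, inequality (\ref{eq: vdi}) then holds with $d=2$ and $c=1$, contrary to our hypothesis. Hence $\GK(A)\le1$.

If every subframe generates a finite dimensional algebra, then $\GK(A)=0$, and taking $W=K[V]$ in (\ref{eq: vdi}) shows that $\Ld(A)=0$. Otherwise some $K[V]$ is infinite dimensional. For this $V$ we have $VW\ne W$ for every subframe $W$, and so $1\le\Ld(A)\le\GK(A)\le1$.

Now let $A$ be a division algebra, and let $D$ be the division subalgebra generated by a subframe $V$. The domain $K[V]$ has GK dimension at most $1$, so it is a finite module over its centre $C$ by \cite{SW}. By the Artin--Tate lemma, $C$ is a finitely generated algebra. Inverting the nonzero elements of $C$ turns $K[V]$ into a domain that is finite dimensional over the field $Q(C)$. This domain is a division ring, so it equals $D$. Its centre $Q(C)$ has transcendence degree $\GK(C)\le1$.

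If $K$ is algebraically closed, then $D$ is commutative by Tsen's theorem. Any two elements of $A$ lie in such a $D$, so $A$ is commutative. \qed
\vskip 2mm

\noindent {\bf Proof of Theorem \ref{thm: comm}.} Put $\ell=e+n$; we may assume that $\ell\ge1$. For $1\le k\le e$, let $V_k=K+Kz_k$ and $\delta_k=1$. For $e<k\le\ell$, let $V_k$ be a subframe generating $R_{k-e}$ and let $\delta_k=2$. We prove (\ref{eq: vdi}) for $V=V_1+\cdots+V_\ell$ and $d=2n+e$. It suffices to do so in the $K(y)$-algebra $D(y)$, so we may assume that $K$ is infinite.

For $0\le k\le\ell$, let $E_k$ be the division subalgebra generated by $V_1,\ldots,V_k$, and let $U_k=K+V_{k+1}+\cdots+V_\ell$. Then $E_0=K$, $U_0=V$, and $U_k$ centralizes $E_k$.

Let $W_0$ be a subframe of dimension $N_0$, and let $\varepsilon>0$ satisfy $\dim(VW_0/W_0)\le\varepsilon N_0$. For $1\le k\le \ell$ we construct a nonzero $E_k$-subspace $W_k$, of finite dimension $N_k$, such that
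\begin{equation}\label{eq: ind}
\dim_{E_k}(U_kW_k/W_k)\le4^k\varepsilon N_k\qquad\mbox{and}\qquad N_k\le8\,(4^{k-1}\varepsilon)^{\delta_k}N_{k-1}.
\end{equation}
Suppose that $W_{k-1}$ is given. Write $W=W_{k-1}$, $N=N_{k-1}$, $E=E_{k-1}$, $E'=E_k$ and $\eta=4^{k-1}\varepsilon$. Both $V_k$ and $U_k$ lie in $U_{k-1}$, so
$$\beta:=\dim_E(V_kW/W)\le\eta N\qquad\mbox{and}\qquad\dim_E(U_kW/W)\le\eta N.$$
By Lemma \ref{lem: 3}, applied to $U_k$, it is enough to find an $E$-subspace $Y\subseteq W$ such that
$$\dim_E(Y)\ge N/2\qquad\mbox{and}\qquad h:=\dim_{E'}(E'Y)\le2\eta^{\delta_k}N.$$

First suppose that $k\le e$. Take $Y=W$, and let $w_1,\ldots,w_h\in W$ be linearly independent over $E'$. Since $z_k\in E'$ is transcendental over the field $E$, the elements $z_k^iw_l$ are linearly independent over $E$. Lemma \ref{lem: 1}(2), with every $a_i$ equal to $z_k$, gives $h\le\beta\le\eta N$.

Next suppose that $k>e$, and let $L$ be the centre of $E$. The domain $L[V_k]$ is a finitely generated $L$-algebra that is not PI. By \cite{SW}, its GK dimension over $L$ exceeds $1$. Put $r=\lfloor1/(2\eta)\rfloor$, and choose $a_i,b_j\in V_k$ by Lemma \ref{lem: 2} with $m=\max(N,r)$.

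The elements $p_iq_j$ with $i,j\le m$ centralize $E$ and are linearly independent over $L$. They are therefore linearly independent over $E$. Indeed, take a shortest nontrivial relation over $E$, scaled so that one coefficient is $1$. Its commutator with any element of $E$ is a shorter relation, so all its coefficients lie in $L$, which is impossible.

Let $Y=\{w\in W~|~q_jw\in W\mbox{ for }0\le j\le r\}$. By Lemma \ref{lem: 1}(1), $\dim_E(Y)\ge N-r\beta\ge N/2$. Let $w_1,\ldots,w_h\in Y$ be linearly independent over $E'$. Since the $p_iq_j$ lie in $E'$, the elements
$$p_iq_jw_l,\qquad0\le i\le N,\quad0\le j\le r,\quad1\le l\le h,$$
are linearly independent over $E$. Applying Lemma \ref{lem: 1}(2) to the elements $q_jw_l$ gives $(r+1)h\le\beta\le\eta N$. As $r+1>1/(2\eta)$, we get $h\le2\eta^2N$. This completes the construction.

By (\ref{eq: ind}),
$$1\ \le\ N_\ell\ \le\ C\varepsilon^{d}N_0,$$
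where $C$ depends only on $n$ and $e$. So every admissible $\varepsilon$ is at least $(CN_0)^{-1/d}$, and therefore $\dim(VW_0/W_0)\ge C^{-1/d}N_0^{1-1/d}$. This proves that $\Ld(D)\ge 2n+e$. For the last assertion, take $n=1$ and choose the $z_k$ in $Z$. \qed
\vskip 2mm

\noindent {\bf Proof of Theorem \ref{thm: surf}.} In (1), $Q(A)$ has GK dimension at least $2$. Hence $\Ld(Q(A))\ge2$ by Theorem \ref{thm: gap}, and (\ref{eq: upper}) gives equality.

For (2), by Theorem \ref{thm: comm} it suffices to check that $\Ld(D)\le d-1$. This bound is known (it follows, for instance, from \cite{B2}), and we include the short proof. Suppose that a subframe $V$ of $D$ satisfies (\ref{eq: vdi}) with a constant $c$ and with $\delta\ge1$ in place of $d$. Clearing denominators, choose $m\ge1$ and a nonzero $s\in B_m$ with $sV\subseteq B_m$. Put $f(j)=\dim(B_{jm})$.

The subframe $W=B_{jm}s^{-j}$ of $D$ satisfies $sVWs^j\subseteq B_{(j+1)m}$. Hence
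$$f(j+1)\ \ge\ f(j)\big(1+cf(j)^{-1/\delta}\big).$$
Since $f(j)\ge1$ and $x\mapsto(1+cx)^{1/\delta}$ is concave, this gives
$$f(j+1)^{1/\delta}-f(j)^{1/\delta}\ \ge\ (1+c)^{1/\delta}-1.$$
Thus $f(j)$ is bounded below by a positive multiple of $j^\delta$. Summing over $j$ shows that $d\ge\delta+1$. \qed

\section{Concluding remarks}
Theorem \ref{thm: iso} does not extend from domains to prime algebras. The algebra $K\{x,y\}/(yx-1)$ is prime of GK dimension $2$. If $V=K+Kx+Ky$ and $W$ is spanned by the elements $x^i(1-xy)$ with $0\le i<N$, then $\dim(W)=N$ and $\dim(VW/W)=1$.

We have not determined the best constant in Theorem \ref{thm: iso}. We expect the polynomial ring in two variables to be extremal.

\begin{conj}
Under the hypotheses of Theorem \ref{thm: iso}, $\dim(W)\le\beta(\beta-1)/2$.
\end{conj}

Bell \cite{B2} points out that $\Ld(D)$ is not known to equal $\Ld(D^{\rm op})$. Theorem \ref{thm: gap} gives equality whenever one of the two numbers is less than $2$. Theorem \ref{thm: surf} gives it for quotient division algebras of domains of GK dimension $2$. Since $\Ld\le\Ld^*\le\GK$ by \cite{B2}, Theorem \ref{thm: gap} also holds for $\Ld^*$, with no assumption that a transcendental element exists.

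Theorem \ref{thm: comm} can be combined with (\ref{eq: bell}) and the bound $\Ld^*(Q(A))\le\GK(A)$ of \cite{B2}. Let $A$ be a finitely generated domain of finite GK dimension, and suppose that $Q(A)$ has infinite left dimension over a division subalgebra containing $R_1,\ldots,R_n$ and $z_1,\ldots,z_e$ as in Theorem \ref{thm: comm}. Then $\GK(A)\ge2n+e+1$. The case $n=1$, $e=0$ is contained in \cite[Theorem 1.3]{B1}.

The commutation hypothesis in Theorem \ref{thm: comm} is used in (\ref{eq: funct}), and we do not know how to remove it. Our argument therefore does not treat arbitrary chains of division subalgebras, and it does not decide whether $\Ld$ takes values strictly between $2$ and $3$.

\end{document}
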